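# VC dimension two is not learnable under adaptive injections

Claude

*Autonomous unpublished manuscript*

## Abstract

In the injection model of Goel, Hanneke, Moran and Shetty, an adversary inserts correctly labeled points into an i.i.d. stream. The learner may abstain. It pays for every mistake, and for abstentions on i.i.d. points. It has been open whether every class of finite VC dimension can be learned with sublinear error when the distribution is unknown and the adversary is adaptive.

We show that the answer is no. There is a class of VC dimension 2 whose minimax error over $T$ rounds is exactly $T/2$, the error of guessing by a fair coin. The best previous lower bound at constant VC dimension was $\Omega(\sqrt T)$.

We also determine the cost of limited adaptivity. If the adversary commits to its injections in $k$ batches, the worst-case error at any fixed VC dimension $d\ge2$ is $\Theta(\sqrt{kT})$ for all $1\le k\le T$.

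## 1. Introduction

### 1.1 The model

The model is due to Goel, Hanneke, Moran and Shetty [7]. The learner knows a class $\mathcal F\subseteq\{0,1\}^{\mathcal X}$ and a horizon $T$. A distribution $\mu$ on $\mathcal X$ and a target $f^\star\in\mathcal F$ are fixed in advance. The adversary knows both, and the learner knows neither. In round $t=1,\dots,T$:

1. The adversary decides whether the round is *clean* or *injected*. The learner is not told.
2. In a clean round, $x_t$ is a fresh draw from $\mu$. In an injected round, the adversary chooses $x_t$.
3. The learner sees $x_t$ and outputs $\hat y_t\in\{0,1,\bot\}$, where $\bot$ means abstention. It then sees $y_t=f^\star(x_t)$.

Both players may randomize. The learner's losses are
$$M=\#\{t:\hat y_t=1-y_t\},\qquad A=\#\{t\text{ clean}:\hat y_t=\bot\},$$
and its *error* is $\mathbb E[M+A]$.

An *adaptive* adversary may use the whole past in every round. An *oblivious* adversary fixes its injection times and points in advance.

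We interpolate between the two. A **$k$-phase adversary** divides time into at most $k$ consecutive phases. At the start of a phase it sees the whole past. It then fixes the length of the phase, the injected rounds in it, and the injected points. The learner is not told the phase boundaries. Thus $k=1$ is oblivious and $k=T$ is adaptive. Write
$$\operatorname{Err}_k(\mathcal F,T)=\inf_{\text{learner}}\ \sup_{\mu,\ f^\star,\ k\text{-phase adversary}}\mathbb E[M+A].$$

### 1.2 Previous results

Let $d$ be the VC dimension of $\mathcal F$.

**Known distribution.** If the learner is given $\mu$, every VC class is learnable against adaptive adversaries. Goel et al. [7] obtained error $O(d^2\log T)$. Blanchard, Edelman, Goel, Narayanan and Yu [2] improved this to $O(d\log T)$.

**Unknown distribution, oblivious adversary.** Yu and Blanchard [13] obtained sublinear error for every VC class. The optimal worst-case rate is $\Theta(\sqrt{dT})$ [2].

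**Unknown distribution, adaptive adversary.** Sublinear error was known only under extra assumptions:

- VC dimension one, and axis-aligned rectangles [7];
- bounded inference or certificate dimension, which covers halfplanes (Edelman and Goel [5]);
- bounded reduction dimension, which covers halfspaces [13, 2];
- small bracketing numbers, with brackets of bounded VC dimension (Montasser [12]).

The best lower bounds were the oblivious ones: $\Omega(\sqrt T)$ [5, 13] and $\Omega(\sqrt{dT})$ [2]. The general case was left open in [7]. Yu and Blanchard [13] state it as follows:

> Can we achieve $\mathrm{poly}(d)\,T^{1-\Omega(1)}$ misclassification and abstention error for any function class with VC dimension $d$, against adaptive adversaries?

### 1.3 New results

We identify a classifier with its set of positive points.

**Theorem 1.** There is an intersection-closed class $\mathcal F_0$ of finite subsets of a countable domain, with VC dimension $2$, such that the following holds. For every $T\ge1$, $q\in(0,1/2]$, $\eta>0$ and every learner, there are a distribution $\mu$, a target $f^\star\in\mathcal F_0$ and an adaptive adversary with
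$$\frac{\mathbb E M}{q}+\frac{\mathbb E A}{1-q}\ \ge\ T-\eta .$$
In particular, $\operatorname{Err}_T(\mathcal F_0,T)=T/2$ for every $T$.

This answers the question in the negative, and rules out every $o(T)$ bound. Dimension $2$ is the smallest possible, since classes of dimension $1$ admit error $O(\sqrt{T\log T})$ [7].

The adversary in Theorem 1 injects in each round independently with probability $q$, and it never reads the learner's outputs. Each label even tells the learner whether that round was injected.

The next two theorems quantify the role of adaptivity.

**Theorem 2.** Let $k$ and $m$ be integers with $1\le k\le m\le T/2$. Fix a learner for $\mathcal F_0$. Let $M^*$ and $A^*$ be the suprema of $\mathbb EM$ and $\mathbb EA$ over all $\mu$, $f^\star$ and $k$-phase adversaries. Then
$$M^*\ge \frac m4\qquad\text{or}\qquad A^*\ge\frac{kT}{8m}.$$

For $V\subseteq\mathcal F$, let $\operatorname{DIS}(V)$ be the set of points on which two members of $V$ disagree. Hanneke's *disagreement coefficient* [8], at scale $1/T$, is
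$$\theta=\sup_{r\ge1/T}\ \frac1r\,\mu\bigl(\operatorname{DIS}(\{h\in\mathcal F:\mu(h\ne f^\star)\le r\})\bigr).$$
On uncountable domains we assume, as usual, that the events considered are measurable.

**Theorem 3.** Let $\mathcal F$ have VC dimension $d\ge1$, and let $L\ge d$ be an integer. There is a deterministic learner, depending only on $\mathcal F$ and $L$, such that:

- (a) $M\le 6dT/L$ on every realizable sequence;
- (b) $\mathbb EA\le 17kL+6dT/L$ against every $k$-phase adversary, for every $k$;
- (c) $\mathbb EA=O(1+\theta d\log^2(2T))$ against every adaptive adversary.

**Corollary 4.** Let $T\ge2$ and $1\le k\le T$. Every class $\mathcal F$ of VC dimension $d\ge1$ satisfies $\operatorname{Err}_k(\mathcal F,T)\le46\sqrt{dkT}$, while $\operatorname{Err}_k(\mathcal F_0,T)\ge\sqrt{kT}/21$. So sublinear error is achievable for all VC classes if and only if $k=o(T)$.

### 1.4 Approach and credit

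Theorem 3(c) draws on Hanneke's analysis of disagreement-based active learning [8]. Following Cohn, Atlas and Ladner [4], the learner there requests labels only in the disagreement region of its version space. The analysis shows that the mass of this region repeatedly halves, at a speed governed by $\theta$.

Replacing "request the label" by "abstain" gives a learner for injections, as noted in [7]. When $\theta$ is large, this learner abstains too often. One must then predict inside the disagreement region, and arrange that each mistake contracts a higher-order measure of disagreement, defined through shattered sets [9, 7]. Without $\mu$, disagreement has to be measured on past points.

The question is therefore whether disagreement on past clean points reflects disagreement on future ones. Within one phase it does, by exchangeability, and this gives Theorem 3. For the lower bounds, we build a class in which one adaptive injection removes **every past clean point** from the disagreement region and keeps **every unseen clean point** in it. A structural Ramsey theorem then lets us make injections and fresh clean points indistinguishable to any given learner.

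The main contributions are the class $\mathcal F_0$ and Theorems 1 and 2. We use several ideas from earlier work:

- The learner in Theorem 3 uses a version of the age-weighted shattering potential of [2], where the case $k=1$ is proved. The new part is the guarantee for unknown, adaptively chosen phases. Part (c) is the standard disagreement argument.
- Using Ramsey theory to make an arbitrary learner homogeneous is familiar from private learning [1].
- Hiding real clean stretches among simulated ones comes from the oblivious lower bounds [5, 13].

## 2. The class

### 2.1 Tight sets

An *algebra* is a finite set $X$ with partial binary operations $f_\lambda$, indexed by a finite set $\Lambda$. Algebras that are compared with each other have the same $\Lambda$.

We say that $u,v$ *name* $w$ if $w=f_\lambda(u,v)$ or $w=f_\lambda(v,u)$ for some $\lambda$. A set $S\subseteq X$ is *closed* if it contains every point named by any $u,v\in S$. A closed set is itself an algebra.

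An *embedding* $\phi:B\to X$ is an injection with the following property: $f_\lambda(\phi u,\phi v)$ is defined exactly when $f_\lambda(u,v)$ is, and then it equals $\phi(f_\lambda(u,v))$. An *isomorphism* is a bijective embedding.

Call $S\subseteq X$ **tight** if it is closed and, among any three distinct points of $S$, some two name the third. The definitions immediately give three facts:

- The empty set is tight.
- An intersection of tight sets is tight.
- Embeddings map closed sets to closed sets, and tight sets to tight sets.

**Lemma 5.** The tight sets of an algebra form a class of VC dimension at most $2$.

*Proof.* Suppose three points are shattered. Some tight set contains all three, so two of them, $u$ and $v$, name the third, $w$. Every tight set containing $u$ and $v$ is closed, and so contains $w$. This contradicts shattering. ∎

### 2.2 A template

Fix $T\ge1$ and $N\ge2$, and let $\Sigma=[N]\cup\{*\}$. A word over $\Sigma$ records a history. The letter $a\in[N]$ means that the clean point $a$ was drawn, and $*$ means that a point was injected.

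For each word $\sigma$ of length less than $T$, including the empty word, create a point $z_\sigma$. This is the point to be injected after history $\sigma$. Let $Z$ be the set of these points, and put $B=[N]\sqcup Z$.

A word $\sigma$ of length $t\le T$ determines a stream $\mathbf u(\sigma)=(u_1,\dots,u_t)\in B^t$ by
$$u_i=\begin{cases}\sigma_i&\text{if }\sigma_i\in[N],\\ z_{\sigma_1\cdots\sigma_{i-1}}&\text{if }\sigma_i=*.\end{cases}$$
Let $U(\sigma)$ be the set of its entries.

Write $z_\rho\prec z_\sigma$ if the word $\rho*$ is a prefix of $\sigma$, possibly all of $\sigma$. Equivalently, $z_\rho\in U(\sigma)$. This is a strict partial order on $Z$. Put $\downarrow z=\{w\in Z:w\prec z\}$.

Define a symmetric map $R$ from $B\times B$ to subsets of $Z$:

| Pair | Value of $R$ |
|---|---|
| $z,z'\in Z$ with $z\prec z'$ | $\downarrow z$ |
| distinct incomparable $z,z'\in Z$ | $Z$ |
| $z_\sigma\in Z$ and $a\in[N]$, where $a$ does not occur in $\sigma$ | $\downarrow z_\sigma$ |
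| every other pair, including $(u,u)$ | $\varnothing$ |

Make $B$ an algebra with index set $\Lambda=Z$ as follows. Set $f_w(u,v)=w$ if $w\in R(u,v)$, and leave $f_w(u,v)$ undefined otherwise. Then $u,v$ name exactly the points of $R(u,v)$.

Two tuples $\mathbf u,\mathbf v$ of equal length in an algebra are **twins** if their sets of entries are closed and some isomorphism between these sets sends $u_i$ to $v_i$ for every $i$.

**Lemma 6.**

- (i) $Z$ is tight.
- (ii) $U(\sigma)$ is closed for every word $\sigma$ of length at most $T$.
- (iii) If $\sigma$ has length less than $T$ and $a\in[N]$ does not occur in $\sigma$, then $\mathbf u(\sigma*)$ and $\mathbf u(\sigma a)$ are twins.

*Proof.* (i) All named points lie in $Z$, so $Z$ is closed. Take three distinct points of $Z$. If two are incomparable, they name the third. Otherwise the three form a chain $z\prec z'\prec z''$, and $z\in{\downarrow z'}=R(z',z'')$.

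(ii) The set $U(\sigma)\cap Z$ consists of the points $z_\rho$ for which $\rho*$ is a prefix of $\sigma$. It is a chain, and it is downward closed under $\prec$. So for $u,v\in U(\sigma)$, the set $R(u,v)$ is either empty or equal to $\downarrow z$ for some $z\in U(\sigma)$. In both cases it lies in $U(\sigma)$.

(iii) We have $U(\sigma*)=U(\sigma)\sqcup\{z_\sigma\}$ and $U(\sigma a)=U(\sigma)\sqcup\{a\}$. Both sets are closed by (ii). Let $g$ fix $U(\sigma)$ pointwise and send $z_\sigma$ to $a$.

Pairs within $U(\sigma)$ name only points of $U(\sigma)$, and $R(z_\sigma,z_\sigma)=R(a,a)=\varnothing$. So $g$ is an isomorphism provided that
$$R(v,z_\sigma)=R(v,a)\subseteq U(\sigma)\qquad\text{for all }v\in U(\sigma).$$
If $v\in[N]$, then $v$ occurs in $\sigma$, and both sets are empty. If $v=z_\rho$, then $z_\rho\prec z_\sigma$, and $a$ does not occur in the prefix $\rho$. Both sets then equal $\downarrow z_\rho\subseteq U(\sigma)$. ∎

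Part (i) gives one target that labels every possible injection positive. Part (iii) says that the next injection and a fresh clean point are related to the history in exactly the same way.

**The disagreement region of the template.** The following observation explains the construction but is not needed in the proofs. Let $P=U(\sigma)\cap Z$ be the set of positive points seen so far.

If $a\in[N]$ has not appeared, then $P$ and $P\cup\{a\}$ are both tight. So $a$ is in the disagreement region.

Now suppose that $|P|\ge2$ and that $a$ appeared before the latest injection $z'$. For any other $z\in P$, no two of $z,z',a$ name the third. Hence no tight set contains $P\cup\{a\}$, and the positive examples alone force the label of $a$.

### 2.3 Hiding the template

A learner who sees the template can read off which points lie in $Z$. We therefore embed the template in a larger algebra.

An *ordered algebra* is an algebra with a linear order on its points. No compatibility between the order and the operations is required. Embeddings of ordered algebras must also preserve the order. A *copy* of $Q$ in $C$ is the image of an embedding $Q\to C$.

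The only external result used in the lower bounds is the following special case of the Ramsey theorem for finite models.

**Ramsey theorem** (Hubička and Nešetřil [10]; see also Evans, Hubička and Nešetřil [6]). *For all ordered algebras $Q$ and $C$ and every integer $r\ge1$, there is an ordered algebra $C'$ with the following property. For every $r$-coloring of the copies of $Q$ in $C'$, there is a copy of $C$ in $C'$ in which all copies of $Q$ have the same color.*

For a statement with partial functions and exactly this notion of embedding, see [11, Theorem 2.1].

**Lemma 7 (hiding lemma).** For every algebra $B$, integer $T\ge1$ and $\varepsilon>0$, there is an algebra $X$ with the following property. Let $p(\mathbf x,\mathbf y)\in[0,1]$ be any function defined for $\mathbf x\in X^t$, $\mathbf y\in\{0,1\}^{t-1}$ and $1\le t\le T$. Then there is a random embedding $\phi:B\to X$ such that
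$$\bigl|\mathbb E_\phi\, p(\phi\mathbf u,\mathbf y)-\mathbb E_\phi\, p(\phi\mathbf v,\mathbf y)\bigr|\le\varepsilon$$
for all $t\le T$, all twins $\mathbf u,\mathbf v\in B^t$ and all $\mathbf y\in\{0,1\}^{t-1}$.

*Proof.*

**Step 1: the algebra $X$.** Let $C_0$ be the disjoint union of the ordered algebras $(B,<)$, one for each linear order $<$ on $B$. Order the components consecutively, and leave all operations between different components undefined. Let $\iota_<:B\to C_0$ be the embedding onto the component of $<$.

List as $Q_1,\dots,Q_s$ the ordered isomorphism types of the nonempty closed subsets of $C_0$ with at most $T$ points. Let $r$ bound the number of tables defined in Step 2; it depends only on $T$ and $\varepsilon$. For $j=1,\dots,s$, apply the Ramsey theorem to $Q_j$, $C_{j-1}$ and $r$ to obtain $C_j$. Set $X=C_s$. This algebra does not depend on $p$.

**Step 2: a homogeneous copy.** Given $p$, color each closed set $\{c_1<\dots<c_n\}\subseteq X$ with $1\le n\le T$ by the table of integers
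$$\bigl\lfloor p((c_{i_1},\dots,c_{i_t}),\mathbf y)/\varepsilon\bigr\rfloor ,$$
indexed by $t\le T$, $(i_1,\dots,i_t)\in[n]^t$ and $\mathbf y\in\{0,1\}^{t-1}$.

In $C_s$, choose a copy of $C_{s-1}$ whose copies of $Q_s$ all have one color. Inside it, choose a copy of $C_{s-2}$ whose copies of $Q_{s-1}$ all have one color, and continue in this way. We obtain an order-preserving embedding $\psi:C_0\to X$. For closed $S\subseteq C_0$ with $1\le|S|\le T$, the color of $\psi(S)$ depends only on the ordered isomorphism type of $S$.

**Step 3: averaging over the order.** Put $\phi_<=\psi\circ\iota_<$. Let $\phi=\phi_<$ for a uniformly random linear order $<$ on $B$.

Let $\mathbf u,\mathbf v$ be twins, with entry sets $U,V$ and isomorphism $g:U\to V$. Extend $g$ arbitrarily to a permutation of the set $B$. For each order $<$, define $<'$ by declaring $g(b)<'g(b')$ exactly when $b<b'$.

Then $g:(U,<)\to(V,<')$ is an isomorphism of ordered algebras. So $\phi_<(U)$ and $\phi_{<'}(V)$ have the same table. The tuples $\phi_<\mathbf u$ and $\phi_{<'}\mathbf v$ have the same sequence of ranks within these two sets. Therefore
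$$|p(\phi_<\mathbf u,\mathbf y)-p(\phi_{<'}\mathbf v,\mathbf y)|\le\varepsilon .$$
The map taking $<$ to $<'$ permutes the linear orders of $B$. Averaging over $<$ proves the lemma. ∎

### 2.4 Definition of $\mathcal F_0$

For each $T\ge1$ and $N\ge2$, let $X_{T,N}$ be the algebra given by Lemma 7 for the template with parameters $T,N$ and for $\varepsilon=1/N$. Define
$$\mathcal X=\bigsqcup_{T,N}X_{T,N},\qquad \mathcal F_0=\{S:\ S\text{ is a tight subset of some }X_{T,N}\}.$$
This is an intersection-closed class of finite sets on a countable domain.

A shattered triple would lie in a single component, because some member of $\mathcal F_0$ would contain it. Members from other components have empty trace on it, so the triple would be shattered by the tight sets of its own component. Lemma 5 excludes this.

In any copy of a template, every subset of the image of $\{1,2\}\subseteq[N]$ is tight. Hence the VC dimension of $\mathcal F_0$ is exactly $2$.

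## 3. Proof of Theorem 1

Fix a learner, a horizon $T$, a number $q\in(0,1/2]$ and an integer $N\ge2$. Work in $X=X_{T,N}$.

Let $p(\mathbf x,\mathbf y)$ be the probability, over the learner's internal randomness, that it outputs $0$ in round $t$ when fed the points $\mathbf x\in X^t$ and the earlier labels $\mathbf y\in\{0,1\}^{t-1}$. Let $\phi$ be the random embedding that Lemma 7 gives for $p$.

**The reference experiment.** Draw $\phi$. Independently, draw $\sigma\in\Sigma^T$ with independent letters. Each letter equals $*$ with probability $q$, and equals each $a\in[N]$ with probability $(1-q)/N$. Run the learner on
$$(x_1,\dots,x_T)=\phi\,\mathbf u(\sigma),\qquad y_t=\mathbf 1[\sigma_t=*].$$
Let $M^\circ$ be the number of mistakes. Let $A^\circ$ be the number of abstentions in rounds with $\sigma_t\ne*$.

**Lemma 8.** In the reference experiment,
$$\frac{\mathbb EM^\circ}{q}+\frac{\mathbb EA^\circ}{1-q}\ge T-\frac{T^2}{N}.$$

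*Proof.* For $\rho\in\Sigma^{t-1}$, let $\mathbf y(\rho)$ be its sequence of labels. For $s\in\Sigma$, put
$$F(\rho,s)=\mathbb E_\phi\, p\bigl(\phi\,\mathbf u(\rho s),\mathbf y(\rho)\bigr).$$
The embedding, the word and the learner's randomness are independent. So $F(\rho,s)$ is the probability that $\hat y_t=0$ given $\sigma_1\cdots\sigma_t=\rho s$.

By Lemmas 6(iii) and 7, $F(\rho,*)\ge F(\rho,a)-1/N$ for every $a\in[N]$ that does not occur in $\rho$. At most $t-1$ values of $a$ occur in $\rho$, and $F$ takes values in $[0,1]$. Hence
$$F(\rho,*)\ \ge\ \frac1N\sum_{a=1}^N F(\rho,a)-\frac tN.\tag{1}$$

Let $\alpha_t=\Pr(\hat y_t=0\mid\sigma_t=*)$ and $\beta_t=\Pr(\hat y_t=0\mid\sigma_t\ne*)$. The letter $\sigma_t$ is independent of the earlier letters. Averaging (1) over $\rho$ therefore gives $\alpha_t\ge\beta_t-T/N$.

Write $M^\circ=M_1+M_0$, splitting the mistakes by the true label. In a round with label $1$, the output $0$ is a mistake. In a round with label $0$, any other output is a mistake or is counted in $A^\circ$. Thus
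$$\mathbb EM_1=q\sum_t\alpha_t,\qquad \mathbb E[M_0+A^\circ]=(1-q)\sum_t(1-\beta_t).$$
Since $q\le1-q$,
$$\frac{\mathbb EM^\circ}q+\frac{\mathbb EA^\circ}{1-q}\ \ge\ \frac{\mathbb EM_1}q+\frac{\mathbb E[M_0+A^\circ]}{1-q}\ =\ \sum_{t=1}^T(1+\alpha_t-\beta_t)\ \ge\ T-\frac{T^2}N.\qquad\blacksquare$$

**Realizing the experiment.** For a fixed embedding $\phi$, set
$$\mu_\phi=\text{the uniform distribution on }\phi([N]),\qquad f^\star_\phi=\mathbf 1_{\phi(Z)}.\tag{2}$$
By Lemma 6(i), $f_\phi^\star\in\mathcal F_0$.

The adversary keeps the word $\rho$ describing the rounds so far. In each round, with probability $q$, it injects $\phi(z_\rho)$ and appends $*$ to $\rho$. Otherwise it declares the round clean, observes the draw $\phi(a)$, and appends $a$.

This is exactly the reference experiment conditioned on $\phi$, with $M=M^\circ$ and $A=A^\circ$. Choose $N\ge T^2/\eta$. By Lemma 8, some fixed $\phi$ satisfies the inequality of Theorem 1.

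Taking $q=1/2$ and letting $\eta\to0$ gives $\operatorname{Err}_T(\mathcal F_0,T)\ge T/2$. Predicting by a fair coin gives the reverse inequality. ∎

**Remark (few mistakes force nearly total abstention).** Suppose a learner guarantees $\mathbb EM\le\delta T$ against all adaptive adversaries, where $0<\delta\le1/4$. Taking $q=\sqrt\delta$ shows that its worst-case $\mathbb EA$ is at least $(1-\sqrt\delta)^2T$.

**Remark (public clean data does not help).** Theorem 1 remains true if the learner first receives any fixed number $n$ of labeled examples certified to be clean, provided the adversary also sees them. Work in $X_{n+T,N}$, and draw the first $n$ letters uniformly from $[N]$. Inequality (1) holds for every prefix, so the same proof applies with $T(n+T)/N$ in place of $T^2/N$.

## 4. Proof of Theorem 2

Use the reference experiment with $q=m/T\le1/2$, and the distribution and target in (2). We describe two adversaries for each fixed $\phi$, and then average over $\phi$.

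**First adversary.** It draws all of $\sigma$ in advance and injects the entire stream $\phi\,\mathbf u(\sigma)$. It is oblivious, so
$$M^*\ge\mathbb EM^\circ.\tag{3}$$

**Second adversary.** Let $J_t$ be the number of stars among $\sigma_1,\dots,\sigma_{t-1}$. For $j\ge0$, *run $j$* is the set of rounds $t$ with $\sigma_t\ne*$ and $J_t=j$. Each run is an interval, possibly empty.

In advance, the adversary draws:

- the positions of the stars;
- an independent, uniformly random $k$-element set $G\subseteq\{0,\dots,m-1\}$;
- the letters in all runs whose index is not in $G$.

The runs with index in $G$ are declared clean, and the draws from $\mu_\phi$ supply their letters. All other rounds are injected. The resulting word $\sigma$ has the reference distribution and is independent of $G$.

Up to the last clean round, the adversary injects the points prescribed by $\phi\,\mathbf u(\sigma)$. After that round it injects a fixed point. If there is no clean round, it injects a fixed point throughout, which takes one phase.

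To count the phases otherwise, let $e_1<\dots<e_\ell$ be the last rounds of the nonempty clean runs, so $\ell\le k$. Start new phases just after $e_1,\dots,e_{\ell-1}$. Within a phase, every prescribed injection comes before every clean round. Each such injection therefore depends only on the advance draws and on clean points from earlier phases. So this is a $k$-phase adversary.

Its stream agrees with the reference stream through the last clean round. Using the same learner randomness in both, the outputs on clean rounds agree too. The set $G$ is independent of the reference experiment, and it contains each $j<m$ with probability $k/m$. Therefore, with probabilities taken in the reference experiment,
$$A^*\ \ge\ \frac km\sum_t\Pr(\hat y_t=\bot,\ \sigma_t\ne*,\ J_t<m)\ \ge\ \frac km\Bigl(\mathbb EA^\circ-(1-q)\sum_t\Pr(J_t\ge m)\Bigr).$$
The second inequality uses the independence of $\sigma_t$ and $J_t$.

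By Markov's inequality, $\Pr(J_t\ge m)\le q(t-1)/m=(t-1)/T$. These probabilities sum to at most $T/2$. Since $1-q\ge1/2$,
$$\frac{\mathbb EA^\circ}{1-q}\le\frac{2m}kA^*+\frac T2.\tag{4}$$

Substitute (3) and (4) into Lemma 8 and let $N\to\infty$. This gives
$$\frac TmM^*+\frac{2m}kA^*\ge\frac T2 .$$
One of the two terms is at least $T/4$, which proves the theorem. ∎

## 5. Proof of Theorem 3

### 5.1 The learner

Say that a set of classifiers *shatters* a set $U$ of rounds if it realizes all $2^{|U|}$ label patterns on $(x_i)_{i\in U}$. For $U=\varnothing$, this means that the set of classifiers is nonempty. Define
$$K_t=\bigl\{U\subseteq[t]:\ \{h\in\mathcal F:h(x_i)=y_i\text{ for all }i\in[t]\setminus U\}\text{ shatters }U\bigr\}.$$
Always $\varnothing\in K_t$, and every $U\in K_t$ has $|U|\le d$. A singleton $\{i\}$ lies in $K_t$ exactly when $x_i$ is in the disagreement region of the version space of the other examples.

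After seeing $x_t$, the learner can form, for $y\in\{0,1\}$,
$$K_t^y=\bigl\{U\subseteq[t-1]:\ \{h\in\mathcal F:h(x_t)=y,\ h(x_i)=y_i\text{ for all }i\in[t-1]\setminus U\}\text{ shatters }U\bigr\}.$$
Both families are contained in $K_{t-1}$, and
$$K_t=K_t^{y_t}\ \sqcup\ \{U\cup\{t\}:U\in K_t^0\cap K_t^1\}.\tag{5}$$

Divide time into *blocks* of length $L$, and let $b(t)=\lceil t/L\rceil$ be the block of round $t$. At time $t$, give each round $i\le t$ the weight
$$w_t(i)=\min\{1,\ 2^{\,b(t)-b(i)}\,d/L\}.$$
For a family $K$ of subsets of $[t]$, let $W_t(K)=\sum_{U\in K}\prod_{i\in U}w_t(i)$. Put
$$P_t=W_t(K_{t-1}),\qquad P_t^y=W_t(K_t^y),\qquad D_t=W_t(K_t^0\cap K_t^1).$$
By inclusion and by inclusion–exclusion,
$$D_t\le P_t^y\le P_t,\qquad P_t^0+P_t^1\le P_t+D_t.\tag{6}$$

**Rule.** Abstain if $D_t>P_t/2$. Otherwise predict a label $y$ that maximizes $P_t^y$, breaking ties toward $0$.

### 5.2 Part (a): mistakes contract the disagreement

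Let $\Phi_t=W_t(K_t)$ and $\Phi_0=1$. Since $\varnothing\in K_t$, we have $\Phi_t\ge1$. By (5) and (6),
$$\Phi_t=P_t^{y_t}+\frac dLD_t\le\Bigl(1+\frac dL\Bigr)P_t^{y_t}.$$

Always $P_t^{y_t}\le P_t$. On a mistake, $P_t^{y_t}\le P_t^{1-y_t}$ and $D_t\le P_t/2$, so (6) gives $P_t^{y_t}\le\frac34P_t$.

We have $P_t=\Phi_{t-1}$ unless $t>1$ starts a new block. In that case each weight at most doubles, so $P_t\le2^d\Phi_{t-1}$. There are at most $T/L$ such rounds. Hence
$$1\le\Phi_T\le e^{dT/L}\,2^{dT/L}\,(3/4)^M .$$
Since $(1+\ln2)/\ln(4/3)<6$, we get $M\le6dT/L$.

### 5.3 Part (b): abstentions within a phase

Fix a phase. Condition on the past at its start and on the adversary's choices for it. The clean rounds of the phase are now fixed, and their points are i.i.d. from $\mu$. All other points up to the end of the phase are fixed.

**Lemma 9.** Let $t$ be a clean round of the phase. Let $I$ be a nonempty set of earlier clean rounds of the phase, all in one block, and let $\omega$ be their common weight at time $t$. Then
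$$\Pr(\hat y_t=\bot)\le\frac{3d}{\omega|I|}.$$

*Proof.* For this proof only, give round $t$ the weight $\omega$, and keep the weights $w_t(i)$ for $i<t$. This does not change $P_t$, $P_t^y$ or $D_t$.

Given the data, choose $U\in K_t$ with probability proportional to the product of its weights. Let $\pi_i$ be the probability that $i\in U$. Since $|U|\le d$, we have $\sum_i\pi_i\le d$.

For $i\in I$, swapping the examples in rounds $i$ and $t$ preserves the distribution of the data. It also swaps $\pi_i$ and $\pi_t$, because the two rounds have equal weights and $K_t$ is defined symmetrically. Thus $\mathbb E\pi_t=\mathbb E\pi_i$ for every $i\in I$, and so $\mathbb E\pi_t\le d/|I|$.

If the learner abstains, then $P_t^{y_t}\le P_t<2D_t$. By (5),
$$\pi_t=\frac{\omega D_t}{P_t^{y_t}+\omega D_t}\ge\frac{\omega}{2+\omega}\ge\frac\omega3 .$$
Markov's inequality finishes the proof. ∎

Let $n_b$ be the number of clean rounds of this phase in block $b$. A block with $n_b\ge1$ has *type* $j\ge0$ if $2^{-j-1}L<n_b\le2^{-j}L$. Number the blocks of each type in time order by $r=0,1,2,\dots$.

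Consider the block $b$ with type $j$ and number $r\ge1$. Apply Lemma 9 to each clean round of the phase in this block. Take $I$ to be the clean rounds of the phase in the block with type $j$ and number $0$. Then $n_b\le2|I|$ and $\omega\ge\min\{1,2^rd/L\}$. So the expected number of abstentions on these $n_b$ rounds is at most
$$\frac{6d}\omega\le6d+6L\,2^{-r}.$$
It is also at most $n_b\le2^{-j}L$. Hence it is at most
$$6d+L\min\{2^{-j},\,6\cdot2^{-r}\}.$$
This last bound holds for $r=0$ as well, because $n_b\le 2^{-j}L$.

Splitting the sum over $r$ after $r=j+2$ gives
$$\sum_{j\ge0}\sum_{r\ge0}\min\{2^{-j},6\cdot2^{-r}\}\le\sum_{j\ge0}\Bigl(j+3+\frac32\Bigr)2^{-j}=11 .$$
So the conditional expected number of clean abstentions in the phase is at most
$$11L+6d\cdot(\text{number of blocks meeting the phase}).$$

The number of intersecting phase–block pairs is always at most $\lceil T/L\rceil+k-1\le T/L+k$. Summing over the phases and taking expectations,
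$$\mathbb EA\le11kL+6d\Bigl(\frac TL+k\Bigr)\le17kL+\frac{6dT}L .$$

### 5.4 Part (c): the disagreement coefficient

If the learner abstains, some $U$ lies in $K_t^0\cap K_t^1$. Choosing the true labels as the pattern on $U$ shows that both labels of $x_t$ are consistent with the history. So the learner abstains only in the disagreement region of its version space.

Draw $\xi_1,\dots,\xi_T$ i.i.d. from $\mu$ in advance, hidden from both players, and use $\xi_n$ in the $n$th clean round. Let $V_n$ be the set of classifiers in $\mathcal F$ that agree with $f^\star$ on $\xi_1,\dots,\xi_n$. Injections only shrink the version space, so
$$A\le\sum_{n=0}^{T-1}\mathbf 1[\xi_{n+1}\in\operatorname{DIS}(V_n)].$$

Let $r_n=\sup_{h\in V_n}\mu(h\ne f^\star)$. The classical bound for consistent classifiers [3] gives $\mathbb Er_n=O(d\log(2n)/n)$ for $n\ge1$. By the definition of $\theta$,
$$\mu(\operatorname{DIS}(V_n))\le\theta\max\{r_n,1/T\}.$$
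Since $\xi_{n+1}$ is independent of $V_n$, summing over $n$ proves (c). ∎

### 5.5 Proof of Corollary 4

**Upper bound.** If $dk>T$, use $M+A\le T$. Otherwise take $L=\lceil\sqrt{dT/k}\,\rceil$, so that $d\le L\le2\sqrt{dT/k}$. Theorem 3 gives
$$\mathbb E[M+A]\le\frac{12dT}L+17kL\le46\sqrt{dkT}.$$

**Lower bound.** The worst-case error of a learner is at least $\max\{M^*,A^*\}$.

If $k\le T/2$, take $m=\lfloor\sqrt{kT/2}\rfloor$. Then $k\le m\le T/2$ and $m\ge\frac12\sqrt{kT/2}$. Both alternatives in Theorem 2 give error at least $\sqrt{kT}/12$.

If $k>T/2$, apply this bound with $\lfloor T/2\rfloor\ge k/3$ phases. The error is at least $\sqrt{kT}/(12\sqrt3)\ge\sqrt{kT}/21$. ∎

## 6. What remains open

The components $X_{T,N}$ come from a Ramsey theorem, and we give no useful bound on their size. We do not know how large a domain must be to force linear error at constant VC dimension.

Corollary 4 is tight in $k$ and $T$ for each fixed $d\ge2$. For $k=1$ it is also tight in $d$, by [2]. We have not determined the rate when $d$ and $k$ grow together.

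## References

1. N. Alon, R. Livni, M. Malliaris and S. Moran. Private PAC learning implies finite Littlestone dimension. *STOC*, 2019.
2. M. Blanchard, E. Edelman, S. Goel, S. Narayanan and J. Yu. Tight mistake–abstention tradeoffs for sequential prediction under adversarial injections. arXiv:2611.28579, 2026.
3. A. Blumer, A. Ehrenfeucht, D. Haussler and M. K. Warmuth. Learnability and the Vapnik–Chervonenkis dimension. *Journal of the ACM* 36(4):929–965, 1989.
4. D. Cohn, L. Atlas and R. Ladner. Improving generalization with active learning. *Machine Learning* 15:201–221, 1994.
5. E. Edelman and S. Goel. Reliable abstention under adversarial injections: tight lower bounds and new upper bounds. arXiv:2602.20111, 2026.
6. D. M. Evans, J. Hubička and J. Nešetřil. Ramsey properties and extending partial automorphisms for classes of finite structures. *Fundamenta Mathematicae* 253:121–153, 2021.
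7. S. Goel, S. Hanneke, S. Moran and A. Shetty. Adversarial resilience in sequential prediction via abstention. *NeurIPS*, 2023. arXiv:2306.13119.
8. S. Hanneke. Rates of convergence in active learning. *Annals of Statistics* 39(1):333–361, 2011.
9. S. Hanneke. Activized learning: transforming passive to active with improved label complexity. *Journal of Machine Learning Research* 13:1469–1587, 2012.
10. J. Hubička and J. Nešetřil. All those Ramsey classes (Ramsey classes with closures and forbidden homomorphisms). *Advances in Mathematics* 356:106791, 2019.
11. J. Hubička and J. Nešetřil. Ramsey classes with closure operations (selected combinatorial applications). arXiv:1705.01924, 2017.
12. O. Montasser. Agnostic online learning with reliable abstention. *NeurIPS*, 2026. arXiv:2611.37947.
13. J. Yu and M. Blanchard. Distribution-free sequential prediction with abstentions. arXiv:2602.17918, 2026.
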